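# Efficient and Bayesian Estimation for the Discretely Sampled Stochastic Heat Equation with Multiplicative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the diffusivity and of the noise coefficient of a nonlinear stochastic heat equation driven by multiplicative space-time white noise. One trajectory is observed on a grid with mesh $1/n$ in space and $1/n^2$ in time. The likelihood of these data has no closed form. We prove that the model is locally asymptotically mixed normal at rate $n^{3/2}$, and we compute its Fisher information. We then construct an explicit efficient estimator, as well as an efficient estimator of the diffusivity that uses no knowledge of the noise coefficient, the reaction term or the initial condition. Finally, we prove a Bernstein–von Mises theorem for the exact posterior distribution. The results apply to the parabolic Anderson model.

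**Keywords:** statistical inference for SPDEs, multiplicative noise, discrete sampling, local asymptotic mixed normality, Bernstein–von Mises, Malliavin calculus

**MSC2020:** 60H15, 62F12, 62F15, 60H07

## 1 Introduction

Statistical inference for stochastic partial differential equations (SPDEs) is best understood when the noise is additive; see the survey [Cia18]. Many models of interest have multiplicative noise, and their solutions are measured only at finitely many points. Two basic questions arise: how accurately can the parameters be estimated, and can Bayesian uncertainty quantification be trusted? Cheng, Cialenco and Gong [CCG20] answered both for bilinear equations whose Fourier modes are independent geometric Brownian motions, observed continuously in time. They pointed to nonlinear equations and discrete sampling as further directions.

For discrete data and additive noise, estimators based on realized variations are studied in [BT20, CH20, HT21, HT23]. Hildebrandt and Trabs [HT21] showed, for linear equations, that diffusivity and volatility can be estimated jointly at the parametric rate only on *balanced* grids, where the time step is comparable to the squared space step. For multiplicative noise, variation estimators are known to be consistent [PT07, OT25, LHY26]. Chong [Cho19] proved central limit theorems for temporal variations at finitely many sites, for spatially colored noise, and announced their white noise counterpart. Janák and Reiß [JR24] obtained central limit theorems from local measurements in continuous time. Altmeyer and Gaudlitz [AG25] proved a Bernstein–von Mises theorem for the reaction term, in a setting where Girsanov's theorem gives the likelihood. To our knowledge, no likelihood expansion, efficiency bound or Bernstein–von Mises theorem is available for an SPDE with noise $\sigma(U)\dot W$ observed on a grid.

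Our aim is to provide this theory for the periodic stochastic heat equation on a balanced grid. The contributions are the following.

- ⋄ The model is *locally asymptotically mixed normal* (LAMN) at rate $n^{3/2}$, with an explicit information matrix (Theorem 2.3).
- ⋄ An explicit estimator attains the resulting minimax bound (Theorem 4.1).
- ⋄ The diffusivity can be estimated efficiently when the noise coefficient is *entirely unknown*. The optimal variance does not depend on that coefficient (Theorem 4.3).
- ⋄ The exact posterior satisfies a Bernstein–von Mises theorem, and the posterior mean is efficient (Theorem 5.1).

There are two obstacles. First, the local Gaussian approximation of the solution has relative error $n^{-1/2}$, while the required accuracy is $n^{-3/2}$. We evaluate all weights a mesoscopic time in the past, and show that the smoothness of conditional expectations then makes the bias negligible. Freezing a coefficient at an earlier time is a familiar device; see [PT07].

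Second, the field between grid points is hidden. Revealing even one time slice identifies a combination of the parameters exactly, so we cannot restore the Markov property by augmenting the data, as is done for diffusions in [GG08, FO20]. We follow Gobet [Gob01] in representing the score by Malliavin integration by parts, but we do so for all observations at once. The direction of integration is assembled from damped feedback controls, each of which essentially moves a single observation. The use of stabilizing controls in Malliavin calculus is inspired by [HM06].

Section 2 introduces the model and states the LAMN theorem, which is proved in Section 3. Section 4 treats efficient estimators and Section 5 the posterior. Moment bounds and a localization argument are collected in Appendix A.

## 2 Preliminaries and setup of the problem

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\dot W$ be a space-time white noise on $[0,T]\times\mathbb T$. We consider
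$$\partial_tU=\theta\,\partial_x^2U+b(U)+\sigma_\vartheta(U)\dot W,\qquad U(0,\cdot)=U_0, \tag{2.1}$$
in the mild sense of [Wal86]. The parameter is $\xi=(\theta,\vartheta)\in\Theta=[\theta_-,\theta_+]\times\Theta'$, where $\theta_->0$ and $\Theta'\subset\mathbb R^d$, $d\ge0$, is compact and convex. The true value $\xi_0$ is an interior point. For an open interval $I\subset\mathbb R$ we assume:

- **(A1)** $U_0\in C^2(\mathbb T;I)$, $b$ is locally Lipschitz on $I$, and $(\vartheta,y)\mapsto\sigma_\vartheta(y)$ is smooth and positive for $y\in I$ and $\vartheta$ in a neighborhood of $\Theta'$.
- **(A2)** For each $\xi$, equation (2.1) has a continuous $I$-valued solution on $[0,T]$.
- **(A3)** On every nonempty open subinterval of $I$, the identity $\sigma_\vartheta=\sigma_{\vartheta'}$ forces $\vartheta=\vartheta'$, and the components of $\nabla_\vartheta\sigma_\vartheta$ are linearly independent.

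**Remark 2.1.** Here are two examples.

- (E1) $I=\mathbb R$, $b$ is Lipschitz, and $\sigma_\vartheta(y)=(\vartheta_1+\vartheta_2y^2)^{1/2}$ with $\vartheta_1,\vartheta_2>0$.
- (E2) The parabolic Anderson model: $I=(0,\infty)$, $b=0$, $\sigma_\vartheta(y)=\vartheta y$ with $\vartheta>0$. Here (A2) is the strict positivity of the solution [Mue91].

### 2.1 Statistical model and its basic properties

Let $N=\lfloor Tn^2\rfloor$ and $\Lambda=\{1,\dots,N\}\times\mathbb Z/n\mathbb Z$. We observe
$$Y_z=U(i/n^2,j/n),\qquad z=(i,j)\in\Lambda ,$$
and write $\mathbb P^n_\xi$ for the law of $Y$. A time step $\tau/n^2$ reduces to this case by a linear time change.

For $\lambda=(\omega,\nu)\in[-\pi,\pi]^2$, let $\langle\cdot\rangle$ denote the average over $\lambda$. Put $L(\lambda)=3-e^{-\mathrm i\omega}-2\cos\nu$ and
$$F_\theta(\lambda)=\sum_{l\in2\pi\mathbb Z^2}\frac{|L(\lambda)|^2}{(\omega+l_1)^2+\theta^2(\nu+l_2)^4},\qquad c_\theta(r)=\langle F_\theta\cos(r\cdot\lambda)\rangle,\quad r\in\mathbb Z^2 .$$
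With $S_\xi(y,\lambda)=\sigma_\vartheta^2(y)F_\theta(\lambda)$, the Fisher information will be
$$\Gamma=\int_0^T\!\!\int_{\mathbb T}J(U(t,x);\xi_0)\,dx\,dt,\qquad J(y;\xi)=\tfrac12\big\langle\nabla_\xi\log S_\xi\,(\nabla_\xi\log S_\xi)^\top\big\rangle . \tag{2.2}$$

**Lemma 2.2.** *(a) $F_\theta$, $1/F_\theta$ and their $\theta$-derivatives are bounded, and are even in $\omega$ and in $\nu$. Neither $\partial_\theta\log F_\theta$ nor $F_\theta/F_{\theta'}$, for $\theta\ne\theta'$, is a.e. constant.*

*(b) Almost surely, the range of $U$ contains an interval and $\Gamma$ is positive definite.*

*Proof.* We have $|L|^2\asymp\omega^2+\nu^4$, so the term $l=0$ is bounded above and below. The remaining series converges uniformly, together with its $\theta$-derivatives, and vanishes at $\lambda=0$. Along $\omega=s\nu^2$, $\nu\to0$,
$$F_\theta\to\frac{s^2+1}{s^2+\theta^2},\qquad\partial_\theta\log F_\theta\to\frac{-2\theta}{s^2+\theta^2}.$$
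Both functions are continuous off the origin, so (a) follows.

The process $\int U(t,x)dx$ has positive quadratic variation, so $U$ is not constant. If $h^\top\Gamma h=0$, then $h^\top\nabla_\xi\log S_{\xi_0}$ vanishes on the range of $U$. By (a) and (A3), $h=0$. ∎

Fix the lag $\ell=\lceil n^{7/4}\rceil$ and the range $R=\lfloor\log n\rfloor$. Let $\Lambda'=\{z\in\Lambda:i>2\ell\}$ and $z^-=(i-\ell,j)$. For $r\in\mathbb Z^2$ put $|r|=\max(|r_1|,|r_2|)$ and $r^\pm=(|r_1|,\pm r_2)$. Define
$$\zeta_z=\sqrt n\,(3Y_{i,j}-Y_{i-1,j}-Y_{i,j+1}-Y_{i,j-1}),$$
$$C_{z,r}=\tfrac12\zeta_z(\zeta_{z-r^+}+\zeta_{z-r^-}),\qquad Z_{z,r}(\xi)=C_{z,r}-c_\theta(r)\sigma^2_\vartheta(Y_z).$$
The central statistic is a Whittle-type score with lagged weights:
$$\Delta_n(\xi)=n^{-3/2}\sum_{z\in\Lambda'}\sum_{|r|\le R}a_r(Y_{z^-};\xi)Z_{z,r}(\xi),\qquad a_r(y;\xi)=\Big\langle\frac{\nabla_\xi S_\xi}{2S_\xi^2}\cos(r\cdot\lambda)\Big\rangle . \tag{2.3}$$
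Let $\Gamma_n(\xi)=n^{-3}\sum_{z\in\Lambda'}J(Y_z;\xi)$. We drop the argument $\xi_0$ from $\Delta_n$ and $\Gamma_n$. Throughout, $\mathcal Z$ is a standard normal vector independent of $U$.

**Theorem 2.3.** *Assume (A1)–(A3). Let $(h_n)$ be bounded and $\xi_n=\xi_0+n^{-3/2}h_n$.*

*(a) Under $\xi_0$, $\Gamma_n\to\Gamma$ a.s. and $(U,\Delta_n)\to(U,\Gamma^{1/2}\mathcal Z)$ in law.*

*(b) $\Delta_n$ is tight under $\mathbb P^n_{\xi_n}$, and for every $A>0$,*
$$\Big\|\mathbf 1_{\{|\Delta_n|<A\}}\Big(\mathbb P^n_{\xi_n}-e^{h_n^\top\Delta_n-\frac12h_n^\top\Gamma_nh_n}\,\mathbb P^n_{\xi_0}\Big)\Big\|_{TV}\to0 . \tag{2.4}$$

*In particular, the two sequences of laws are mutually contiguous, and the model is LAMN:*
$$\log\frac{d\mathbb P^n_{\xi_n}}{d\mathbb P^n_{\xi_0}}=h_n^\top\Delta_n-\tfrac12h_n^\top\Gamma_nh_n+o_{\mathbb P}(1).$$

**Remark 2.4.** The local asymptotic minimax theorem for LAMN families ([Jeg83], [LCY00, Section 6.6]) now gives the following. For all estimators $T_n$ and every bounded, symmetric, quasi-convex loss $\varpi$,
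$$\lim_{A\to\infty}\liminf_{n\to\infty}\sup_{|\xi-\xi_0|\le An^{-3/2}}\mathbb E_\xi\,\varpi\big(n^{3/2}(T_n-\xi)\big)\ge\mathbb E\,\varpi(\Gamma^{-1/2}\mathcal Z). \tag{2.5}$$
In example (E2) the matrix $\Gamma$ is deterministic, so the parabolic Anderson model is locally asymptotically normal.

### 2.2 Rescaling and basic estimates

By the *bounded case* we mean that $I=\mathbb R$, $b=0$, and $\sigma$, $1/\sigma$ and all their derivatives are bounded. We work in this case, without using (A3), until Section 3.4.

Let $\varepsilon=n^{-1/2}$ and $u(t,x)=U(t/n^2,x/n)$ on $\mathcal O=[0,N]\times\mathbb R/n\mathbb Z$, so that $Y_z=u(z)$. We keep the letter $W$ for the rescaled noise, with filtration $(\mathcal F_t)$. For $w=(t,x)$ put $|w|_*=|t|+|x|^2$ and $d(w,w')=|t-t'|+|x-x'|$, with spatial distances taken on the circle.

Let $\mathcal P=\partial_t-\theta\partial_x^2$, and let $G$ be its heat kernel, extended by zero to $t\le0$. Kernels are periodized in $x$ when used on $\mathcal O$. We write $\kappa*f$ for space-time convolution and $(\kappa\star f)(w)=\int\kappa(w-w')f(w')W(dw')$. Then
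$$u=u^0+\varepsilon\,G\star\sigma(u),$$
where $u^0$ is the heat flow of $U_0(\cdot/n)$ and $|\partial_tu^0|+|\partial_x^2u^0|\lesssim\varepsilon^4$. For $C_0$ large and $t\le N$,
$$|\partial_t^m\partial_x^{m'}G|\lesssim t^{-m-m'/2}\,\bar G,\qquad\bar G(t,x)=t^{-1/2}e^{-|x|^2/(C_0t)}\mathbf 1_{t>0}.$$

We use Malliavin calculus on $H=L^2(\mathcal O)$ as in [Nua06]. The derivative is $D$, with $D_\beta X=(DX,\beta)_H$. The divergence is $\delta$, and $\delta^2=\delta\circ\delta$ depends only on the symmetrization of its argument.

We write $X=O(a)$ if $\|X\|_{m,p}\le C_{m,p}\,a$ for all Malliavin–Sobolev norms. Constants are uniform in $n$, $\xi$, the space-time variables, and functions $g$ ranging over a bounded subset of $C_b^\infty(\mathbb R)$. Meyer's and Minkowski's inequalities give
$$f(w)=O(|\kappa(w)|)\quad\Longrightarrow\quad\delta(f)=O(\|\kappa\|_{L^2}), \tag{2.6}$$
and likewise for $\delta^2$.

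Let $\|\kappa\|_\square=\sum_{z}\|\kappa\|_{L^2(z+[0,1)^2)}$, the sum running over lattice points. If the fields $f_z$ are adapted and $\|f_z(w)\|_p\le|\kappa(z-w)|$, with $p\ge2$, then Burkholder's inequality gives
$$\Big\|n^{-3/2}\sum_{z\in\Lambda}\delta(f_z)\Big\|_p\lesssim\|\kappa\|_\square . \tag{2.7}$$
Finally, we show in Appendix A that $u(w)$ is smooth in $\xi$, that it is $O(1)$ together with its $\xi$-derivatives, and that
$$g(u(w))-g(u(w'))=O\big(\varepsilon|w-w'|_*^{1/4}\big),\qquad D_{w'}u(w)=O\big(\varepsilon\bar G(w-w')\big). \tag{2.8}$$

## 3 Local Asymptotic Mixed Normality

We will show that $\Delta_n$ and the true score are both approximated by the same quadratic form in the noise. In Sections 3.1–3.3 the solution is taken at parameters $\xi_n$, where $\xi_n\to\xi_0$ is an arbitrary sequence.

### 3.1 Quadratic forms

Let $\mathfrak K$ be the Hilbert space of real kernels on $\mathbb R^2\times\mathbb R^2$ such that $M(w+z,w'+z)=M(w,w')$ for $z\in\mathbb Z^2$, with norm $\|M\|^2=\int_{[0,1]^2}\int_{\mathbb R^2}M^2$. We view $M$ as a kernel on $\mathcal O^2$ by choosing representatives with $|x-x'|\le n/2$. Set
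$$Q_n(g,M)=n^{-3/2}\delta^2\big(g(u(w))M(w,w')\big).$$
By (2.6),
$$\|Q_n(g,M)\|_2\lesssim\|M\|. \tag{3.1}$$
In particular, a kernel that depends continuously on $\theta$ may be evaluated at $\theta_0$ inside $Q_n$, at a cost $o(1)$.

We use the Bloch decomposition of $\mathfrak K$. For $\varphi\in L^2(\mathbb R^2)$ with Fourier transform $\hat\varphi$, let $\tilde\varphi(\lambda)=(\hat\varphi(\lambda+l))_{l\in2\pi\mathbb Z^2}$. By Parseval's identity, $\langle|\tilde\varphi|^2\rangle=\|\varphi\|_{L^2}^2$ and $|\tilde\varphi|\le\|\varphi\|_\square$. Each $M\in\mathfrak K$ has a matrix symbol $\tilde M$, with
$$M(w,w')=\Big\langle\sum_{l,l'}\tilde M_{ll'}(\lambda)e^{\mathrm i(\lambda+l)\cdot w-\mathrm i(\lambda+l')\cdot w'}\Big\rangle,\qquad\|M\|^2=\langle\|\tilde M\|^2_{HS}\rangle .$$
The transposed kernel has symbol $\tilde M^*$. The kernel $\kappa(w-w')$ has symbol $\operatorname{diag}\tilde\kappa$, and
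$$[\varphi,\kappa](w,w')=\sum_{z\in\mathbb Z^2}\varphi(w-z)\kappa(w'-z)$$
has symbol $\tilde\varphi\tilde\kappa^*$.

Let $P(\omega,\nu)=\mathrm i\omega+\theta\nu^2$. Put $\mathbf e(\lambda)=(1/\overline{P(\lambda+l)})_l$, and let $\Pi(\lambda)$ be the orthogonal projection onto $\mathbf e(\lambda)$. By Poisson summation,
$$\mathbf e^*\,\widetilde{\mathcal P\psi}=\sum_{z\in\mathbb Z^2}\psi(z)e^{-\mathrm i\lambda\cdot z},\qquad\psi\in C_c^\infty(\mathbb R^2). \tag{3.2}$$

### 3.2 Quadratic statistics with lagged weights

For $|r|\le R$ and $\mathcal F_{i-\ell}$-measurable weights $X_z$, put
$$\mathcal T_n(X,r)=n^{-3/2}\sum_{z\in\Lambda'}X_zZ_{z,r}(\xi),$$
where $\xi$ is the parameter of the solution. Let $K_r\in\mathfrak K$ have symbol $\cos(r_1\omega)\cos(r_2\nu)F_\theta\Pi$.

**Proposition 3.1.** *Uniformly in $\xi\in\Theta$ and $|r|\le R$:*

*(a) $\|\mathcal T_n(X,r)\|_p\lesssim(1+|r|)\max_z\|X_z\|_{2p}$ for every $p\ge2$;*

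*(b) if $X_z=g(Y_{z^-})$, then $\|\mathcal T_n(X,r)-Q_n(g\sigma^2,K_r)\|_2\lesssim n^{-1/17}$.*

*Proof. Step 1: decomposition.* Let
$$k(t,x)=3G(t,x)-G(t-1,x)-G(t,x+1)-G(t,x-1),\qquad k_z=k(z-\cdot).$$
Then $\zeta_z=\delta(k_z\sigma(u))+O(\varepsilon^3)$, with a deterministic remainder. On the plane $\hat k=L/P$, so $\tilde k_0=\bar L\mathbf e$, $|\tilde k_0|^2=F_\theta$ and $\int k\,k(\cdot-r^\pm)=c_\theta(r)$. For $t\le\ell$ and $|x|\le n/2$, periodization changes $k$ by at most $Ce^{-cn^{1/4}}$.

By Taylor's formula, $|k|\lesssim t^{-1}\bar G$ for $t\ge2$. Hence, for integers $m\ge0$ and $a\in\{0,\frac12\}$,
$$\int k^2(1+|w|_*)\lesssim1,\qquad\int_{t>m}k^2\lesssim(1+m)^{-3/2},\qquad\big\||w|_*^ak\mathbf 1_{m\le t<m+1}\big\|_\square\lesssim(1+m)^{a-1}. \tag{3.3}$$
Thus $\zeta_z(t):=\mathbb E[\zeta_z|\mathcal F_t]=O((1+(i-t)_+)^{-3/4})$.

Let $s=i-\ell$ and $z'=z-r^\pm$. Itô's formula gives
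$$\zeta_z\zeta_{z'}=\zeta_z(s)\zeta_{z'}(s)+\delta(f_z^\pm)+\int_{t>s}k_zk_{z'}\sigma^2(u)\,dw,$$
$$f_z^\pm(w)=\mathbf 1_{t>s}\,\sigma(u(w))\big(k_z(w)\zeta_{z'}(t)+k_{z'}(w)\zeta_z(t)\big).$$
The function $\mu_r=\frac12k\sum_\pm k(\cdot-r^\pm)$ is even in $x$, and $\int|\mu_r|(1+|w|_*)\lesssim1+|r|$ by (3.3). For $w_1=(\tau,y)$ put
$$V_z(w_1)=\tfrac12\sum_\pm\sigma^2(u(i-\tau,j\pm y))-\sigma^2(u(z)).$$
Averaging over the two signs, we obtain
$$Z_{z,r}=\tfrac12\sum_\pm\delta(f_z^\pm)+\int_{\tau<\ell}\mu_r(w_1)V_z(w_1)\,dw_1+O(\ell^{-3/2}). \tag{3.4}$$

*Step 2: the last two terms are negligible.* Normalize so that $\max_z\|X_z\|_{2p}\le1$. The last term contributes at most $Cn^{3/2}\ell^{-3/2}$ to $\|\mathcal T_n\|_p$.

Fix $w_1$. By the Clark–Ocone formula,
$$V_z(w_1)=\mathbb E[V_z(w_1)|\mathcal F_s]+\int_{t>s}\mathbb E[D_wV_z(w_1)|\mathcal F_t]\,W(dw).$$
By Lemma A.2, the first term has $L^{2p}$ norm at most $C|w_1|_*/\ell$. By the same lemma and (2.8), the integrand has norm at most $C\varepsilon\kappa(z-w)$, where $\kappa$ is supported in $t<\ell$ and
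$$\kappa=\begin{cases}|w_1|_*\,t^{-1}\bar G,& t\ge1+2|w_1|_*,\\ \bar G+\sum_\pm\bar G(\cdot-(\tau,\pm y)),& t<1+2|w_1|_*.\end{cases}$$
Since $\|\bar G\mathbf 1_{m\le t<m+1}\|_\square\lesssim1$, we have $\|\kappa\|_\square\lesssim(1+|w_1|_*)\log n$. The factor $X_z$ can be moved inside the Itô integral. We apply (2.7) and integrate against $|\mu_r|$. The middle term of (3.4) then contributes at most
$$C(1+|r|)\big(n^{3/2}/\ell+\varepsilon\log n\big)\lesssim(1+|r|)\,n^{-1/4}.$$

*Step 3: proof of (a).* By (2.7) and (3.3), the first term of (3.4) contributes at most $C(1+|r|)\|(1+t)^{-3/4}k\|_\square\lesssim1+|r|$.

*Step 4: proof of (b).* Let $k^\flat$ be the plane kernel $k$ restricted to $|w|_*\le\ell/2$. By (3.3),
$$\|k^\flat\|_\square\lesssim\log n,\qquad\|k-k^\flat\|_{L^2}+\|(1+t)^{-3/4}(k-k^\flat)\|_\square\lesssim\ell^{-1/2}.$$
The supports of $k^\flat_z$ and $k^\flat_{z'}$ lie after time $s$. On them, (2.8) allows us to replace $u(w)$ by $Y_{z^-}$ inside smooth functions, with error $O(\varepsilon\ell^{1/4})=O(n^{-1/16})$. Therefore, whenever $i>\ell$,
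$$\zeta_{z'}(t)=\sigma(Y_{z^-})\,\delta(k^\flat_{z'}\mathbf 1_{[0,t]})+O(n^{-1/16}). \tag{3.5}$$

In $f_z^\pm$, first replace $k$ by $k^\flat$, then freeze $\sigma(u(w))$ and insert (3.5). By (2.7), the total error in $\mathcal T_n$ is $\lesssim n^{-1/16}\log n$. What remains of $X_z\delta(f^\pm_z)$ is the iterated Itô integral
$$\delta^2\big((g\sigma^2)(Y_{z^-})\,k_z^\flat\otimes k^\flat_{z'}\big).$$
Symmetrize the tensor product and replace $Y_{z^-}$ by $u(w)$. The kernel $\sum_z|k^\flat_z|\otimes|k^\flat_{z'}|$ has $\mathfrak K$-norm at most $\|k^\flat\|_\square\|k^\flat\|_{L^2}$, so by (2.6) this again costs $Cn^{-1/16}\log n$. Adding the lattice points outside $\Lambda'$ changes the kernel only on time strips of width $O(\ell)$, and costs $C(\ell/n^2)^{1/2}\log n$.

We arrive at $Q_n(g\sigma^2,K^\flat_r)$, where $K_r^\flat$ has symbol $\cos(r_1\omega)\cos(r_2\nu)\,\tilde k_0^\flat(\tilde k_0^\flat)^*$. Since $\tilde k_0\tilde k_0^*=F_\theta\Pi$, we have $\|K_r^\flat-K_r\|\lesssim\ell^{-1/2}\log n$. Now (3.1) completes the proof. ∎

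Let $M_0,M_1\in\mathfrak K$ have symbols $\Pi$ and $\frac12(\partial_\theta\log F_\theta)\Pi$, respectively.

**Lemma 3.2.** *(a) $\Delta_n(\xi_n)-\big(Q_n(1,M_1),\,Q_n(\nabla_\vartheta\log\sigma,M_0)\big)\to0$ in $L^2$. In particular, $\Delta_n(\xi_n)$ is bounded in $L^2$.*

*(b) If $|\xi_n'-\xi_n|\lesssim n^{-3/2}$, then $\Delta_n(\xi_n')-\Delta_n(\xi_n)+\Gamma_n\,n^{3/2}(\xi_n'-\xi_n)\to0$ in $L^2$.*

*Proof.* The function $a=\nabla_\xi S/(2S^2)$ equals $\sigma^{-2}F^{-1}(\frac12\partial_\theta\log F,\nabla_\vartheta\log\sigma)$. Its Fourier partial sums $a^R=\sum_{|r|\le R}a_r\cos(r_1\omega)\cos(r_2\nu)$ converge to $a$ in $L^2(d\lambda)$, uniformly in $(y,\xi)$. Summing Proposition 3.1(b) over $r$ and using (3.1) gives (a).

For (b), the coefficients $a_r$ are uniformly Lipschitz in $\xi$. By Proposition 3.1(a), changing the weights from $\xi_n$ to $\xi'_n$ costs $Cn^{-3/2}R^3$. The rest of $\Delta_n(\xi_n')-\Delta_n(\xi_n)$ equals
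$$n^{-3/2}\sum_{z\in\Lambda'}\big\langle a^R(Y_{z^-},\cdot\,;\xi_n')\,(S_{\xi_n}-S_{\xi_n'})(Y_z,\cdot)\big\rangle .$$
Now use Taylor's formula, (2.8), and $\langle a\,\nabla_\xi S^\top\rangle=J$. ∎

### 3.3 Integration by parts

The next result identifies the score of the experiment. We write $\partial_h$ for the derivative in $\xi$ in the direction $h$.

**Proposition 3.3.** *There are random variables $\chi=\chi_n(\xi)\in[0,1]$, smooth in $\xi$, with $1-\chi=O(n^{-10})$, such that for every $h\in\mathbb R^{1+d}$, at $\xi=\xi_n$,*
$$\sup_{f\in C_b^\infty,\,|f|\le1}\Big|n^{-3/2}\partial_h\mathbb E[\chi f(Y)]-\mathbb E\big[f(Y)\,h^\top\Delta_n(\xi_n)\big]\Big|\to0 .$$

We begin by constructing the controls. For an adapted field $\beta=O(1)$, the stochastic Fubini theorem shows that $D_\beta u$ is the unique solution of
$$D_\beta u=\varepsilon\,G*(\sigma(u)\beta)+\varepsilon\,G\star(\sigma'(u)D_\beta u). \tag{3.6}$$
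Put $q_0=e^{-t}G$ and $q_1=(1-e^{-t})\partial_x^2G$. The semigroup property gives
$$q_0+G*q_0=G,\qquad q_1+G*q_1=t\,\partial_x^2G=\partial_\theta G. \tag{3.7}$$

Let $\psi\in C_c^\infty(\mathbb R^2)$, and let $z\in\Lambda$ be such that $\psi^z=\psi(\cdot-z)$ is supported in $\{t>0\}$. Define the adapted fields
$$\eta^\psi_z=\varepsilon\,q_0\star\big(\sigma'(u)(\psi^z+\eta_z^\psi)\big),\qquad\beta^\psi_z=\frac{\mathcal P\psi^z-\eta_z^\psi}{\sigma(u)} .$$
Apply $1+G*$ to the first equation, use (3.7), and compare with (3.6). Together with Lemma A.1(b), this gives
$$D_{\beta_z^\psi}u=\varepsilon(\psi^z+\eta^\psi_z),\qquad\eta_z^\psi(w),\ \partial_h\eta_z^\psi(w)=O\big(\varepsilon e^{-c\,d(w,z)}\big). \tag{3.8}$$
Fix $\iota\in C_c^\infty(\mathbb R^2)$, supported in the disc of radius $1/2$, with $\iota(0)=1$.

**Lemma 3.4.** *There is $\chi$ as in Proposition 3.3, with $\partial_h\chi=O(n^{-10})$, that has the following property. Let $h\in\mathbb R^{1+d}$, and let $\beta^0=O(1)$ be a field, not necessarily adapted, such that*
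$$\mathcal R_z:=\varepsilon^{-1}(\partial_hY_z-D_{\beta^0}Y_z)=O(1).$$
*Then there is a field $\beta$ such that, for all $f\in C_b^\infty$,*
$$\partial_h\mathbb E[\chi f(Y)]=\mathbb E\big[f(Y)(\partial_h\chi+\delta(\beta))\big],$$
*and*
$$\Big\|\beta(w)-\beta^0(w)-\sum_{z\in\Lambda}\mathcal R_z\frac{\mathcal P\iota^z(w)}{\sigma(u(w))}\Big\|_{1,2}\lesssim\varepsilon^{1/2}.$$

*Proof.* Let $E_{zz'}=\eta^\iota_{z'}(z)$ and
$$\Xi=\sum_{z,z'\in\Lambda}\big(\varepsilon^{-1/2}e^{c\,d(z,z')}E_{zz'}\big)^{64}.$$
By (3.8), $\Xi$ and $\partial_h\Xi$ are $O(n^6\varepsilon^{32})=O(n^{-10})$. Put $\chi=\chi_0(\Xi)$, where $\chi_0$ is smooth, $[0,1]$-valued, equals $1$ at $0$ and vanishes on $[1,\infty)$.

On $\{\Xi<2\}$, the matrix $E$ has norm at most $C\varepsilon^{1/2}$ in the algebra norm $\max_z\sum_{z'}e^{c\,d(z,z')/2}|E_{zz'}|$. So for large $n$ the inverse $B=(1+E)^{-1}$ exists there, and $B-1$ obeys the same bound. From $D(\chi B)=B\,D\chi-\chi B(DE)B$ and (3.8), we get for every $p$
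$$\|\chi B_{zz'}-\mathbf 1_{z=z'}\|_{1,p}\lesssim\varepsilon^{1/2}e^{-c\,d(z,z')/4}. \tag{3.9}$$

Set $\beta=\chi\beta^0+\sum_z(\chi B\mathcal R)_z\,\beta^\iota_z$. By (3.8),
$$D_\beta Y=\chi D_{\beta^0}Y+\varepsilon(1+E)\chi B\mathcal R=\chi\,\partial_hY .$$
The chain rule and the duality between $D$ and $\delta$ give the identity. The estimate follows from (3.8), (3.9) and Hölder's inequality. ∎

We also need a freezing rule. Let $\kappa\in L^2(\mathbb R^2)$ have compact support, and let $d(w,w_1)$ be bounded. Then
$$g_1(u(w))\,\delta\big(\kappa(\cdot-w_1)\,g_2(u)\big)=\delta\big((g_1g_2)(u(w))\,\kappa(\cdot-w_1)\big)+O(\varepsilon). \tag{3.10}$$
To see this, replace every value of $u$ on both sides by its value at one nearby point of $\mathcal O$ that precedes the support of $\kappa(\cdot-w_1)$ in $\mathcal O$. By (2.6) and (2.8) this costs $O(\varepsilon)$, and afterwards the two sides coincide.

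The next lemma describes quadratic forms that are invisible in the data.

**Lemma 3.5.** *Let $M\in\mathfrak K$ satisfy $\operatorname{Re}(\mathbf e^*\tilde M\mathbf e)=0$ a.e., at $\theta=\theta_0$. Then $\mathbb E[Q_n(g,M)\,|\,Y]\to0$ in $L^1$, uniformly for $g$ in bounded subsets of $C_b^\infty$.*

*Proof.* By (3.1), the kernels for which the conclusion holds form a closed subspace $\mathfrak N$ of $\mathfrak K$.

*Step 1.* Suppose that $M$ is antisymmetric and vanishes for large $d(w,w')$. The symmetrization of $g(u(w))M$ is $\frac12(g(u(w))-g(u(w')))M$, so $Q_n(g,M)=O(\varepsilon)$. Hence $\mathfrak N$ contains all antisymmetric kernels.

*Step 2.* Let $\psi\in C_c^\infty$ vanish on $\mathbb Z^2$, and let $\kappa\in L^2$ have compact support. Apply Lemma 3.4 with $h=0$ and
$$\beta^0=\sum_z(g\sigma)(Y_z)\,\delta(\kappa(\cdot-z))\,\beta_z^\psi ,$$
where the sum runs over the $z\in\Lambda$ for which $\beta_z^\psi$ is defined. Since $\psi$ vanishes on the lattice, (3.8) gives $\mathcal R_z=O(\varepsilon)$. By (2.8) and (3.10),
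$$\beta(w)=\delta\big(g(u(w))[\mathcal P\psi,\kappa](w,\cdot)\big)+o(1)$$
in $\|\cdot\|_{1,2}$. This holds uniformly outside two time strips of bounded width, and on these strips both sides are bounded. Thus $n^{-3/2}\delta(\beta)-Q_n(g,[\mathcal P\psi,\kappa])\to0$ in $L^2$. Since $\mathbb E[f(Y)\delta(\beta)]=0$ for all $f$, we conclude that $[\mathcal P\psi,\kappa]\in\mathfrak N$.

*Step 3.* Let $M'\perp\mathfrak N$. By Step 1, $\tilde M'$ is Hermitian. By Step 2, and since $\kappa$ ranges over a dense set, $(\widetilde{\mathcal P\psi})^*\tilde M'=0$ a.e. for each $\psi$ vanishing on $\mathbb Z^2$.

Let $\varphi$ range over a countable dense subset of $C_c^\infty$. For $\lambda\ne0$, the vectors $\widetilde{\mathcal P\varphi}(\lambda)$ span a dense subspace. Indeed, if $v$ is orthogonal to all of them, the distribution $\sum_l\bar v_lP(\lambda+l)e^{-\mathrm i(\lambda+l)\cdot w}$ vanishes, so $v=0$.

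Take $\psi=\varphi-\sum_z\varphi(z)\iota^z$. By (3.2), $\widetilde{\mathcal P\psi}$ is the image of $\widetilde{\mathcal P\varphi}$ under $v\mapsto v-(\mathbf e^*v)\widetilde{\mathcal P\iota}$, which is a bounded projection onto $\mathbf e^\perp$. These images therefore span a dense subspace of $\mathbf e^\perp$. It follows that $\tilde M'$ is a.e. a real multiple of $\Pi$, so $M\perp M'$. Hence $M\in\mathfrak N$. ∎

*Proof of Proposition 3.3.* Let $h_1$ be the $\theta$-component of $h$, and let $\dot\sigma=\partial_h\sigma$. Let $v$ solve
$$v=h_1\varepsilon^{-1}(1-e^{-t})\partial_x^2u^0+h_1\,q_1\star\sigma(u)+q_0\star\dot\sigma(u)+\varepsilon\,q_0\star(\sigma'(u)v).$$
We have $|q_0|+|q_1|\lesssim(1+t)^{-1}\bar G$, which is square integrable. So $v=O(1)$ by Lemma A.1, and the first and last terms above are $O(\varepsilon)$.

Applying $1+G*$ and using (3.7), we get
$$v=h_1\varepsilon^{-1}\partial_\theta u^0+h_1\,\partial_\theta G\star\sigma(u)+G\star\dot\sigma(u)-G*v+\varepsilon\,G\star(\sigma'(u)v).$$
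Compare this with (3.6) and with the equation for $\partial_hu$. For $\beta^0=v/\sigma(u)$, uniqueness gives $\partial_hu-D_{\beta^0}u=\varepsilon v$. So Lemma 3.4 applies with $\mathcal R_z=v(z)$, and
$$\beta(w)=\frac{1}{\sigma(u(w))}\Big(v(w)+\sum_{z\in\Lambda}v(z)\mathcal P\iota^z(w)\Big)+o(1).$$

For $q\in L^2(\mathbb R^2)$ put $M[q](w,w')=q(w-w')+[\mathcal P\iota,q(-\cdot)](w,w')$. Approximate $q_0$ and $q_1$ in $L^2$ by compactly supported kernels; the bound on $|q_0|+|q_1|$ makes this uniform in $n$. Then (2.6) and (3.10) give
$$n^{-3/2}\delta(\beta)-h_1Q_n(1,M[q_1])-Q_n(\dot\sigma/\sigma,M[q_0])\to0\quad\text{in }L^2. \tag{3.11}$$

By (3.2), the row vector $\mathbf e^*\widetilde{M[q]}$ has entries $(\hat q\,(1+1/P))(\lambda+l)$. Since
$$\hat q_0=\frac1{1+P},\qquad\hat q_1=\frac{-\nu^2}{P(1+P)},$$
this row equals $\mathbf e^*$ for $q_0$ and $\partial_\theta\mathbf e^*$ for $q_1$. Moreover, $\operatorname{Re}((\partial_\theta\mathbf e^*)\mathbf e)=\frac12|\mathbf e|^2\partial_\theta\log F_\theta$. Hence Lemma 3.5 applies to $M[q_0]-M_0$ and to $M[q_1]-M_1$. The proposition now follows from Lemma 3.4, (3.11) and Lemma 3.2(a). ∎

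### 3.4 Proof of Theorem 2.3

*Step 1: part (b) in the bounded case.* Tightness follows from Lemma 3.2. The statistics $\Delta_n$ and $\Gamma_n$ are smooth functions of the data, and $\Gamma_n$ is bounded. Let $f$ be smooth, with $|f|\le1$ and compact support in the open set $\{|\Delta_n|<A\}$. For $s\in[0,1]$ put
$$\xi^s=\xi_0+s\,n^{-3/2}h_n,\qquad f_s=f\exp\big(-s\,h_n^\top\Delta_n+\tfrac12s^2h_n^\top\Gamma_nh_n\big).$$
The functions $f_s$ are uniformly bounded. By Proposition 3.3 and Lemma 3.2(b),
$$\frac d{ds}\mathbb E_{\xi^s}[\chi f_s(Y)]=\mathbb E_{\xi^s}\Big[f_s(Y)\,h_n^\top\big(\Delta_n(\xi^s)-\Delta_n+s\Gamma_nh_n\big)\Big]+o(1)=o(1).$$
This is uniform in $f$. It is also uniform in $s$, because both results hold along arbitrary sequences. Integrating over $s$ and removing $\chi$ gives $\sup_f|\mathbb E_{\xi_n}f_1-\mathbb E_{\xi_0}f|\to0$, which implies (2.4).

*Step 2: part (b) in general.* Fix $\gamma>0$ and take the bounded model and the functions $\Phi_n$ of Lemma A.3(b). Where $\Phi_n\ne0$, the statistics $\Delta_n,\Gamma_n$ of the two models agree. The exponential in (2.4) is at most $e^{A|h_n|}$. By Step 1, the upper limit in (2.4) is therefore at most $C\gamma$, with $C$ independent of $\gamma$. Tightness transfers in the same way.

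*Step 3: part (a).* The convergence $\Gamma_n\to\Gamma$ is that of Riemann sums. Mixed normality follows from (b) by an argument of Le Cam [LCY00, Section 6.6]. Let $(U,\Delta)$ be a limit point in law of $(U,\Delta_n)$. Let $\bar Y$ be the interpolated data, as in Lemma A.3, and take $h_n=h$. For $\Phi$ bounded and continuous and $f\in C_c(\mathbb R^{1+d})$, (2.4) gives, along the subsequence,
$$\mathbb E_{\xi_n}[\Phi(\bar Y)f(\Delta_n)]\to\mathbb E\big[\Phi(U)f(\Delta)e^{h^\top\Delta-h^\top\Gamma h/2}\big].$$
Let $f\uparrow1$. By tightness and Lemma A.3(c),
$$\mathbb E\,\Phi(U)=\mathbb E\big[\Phi(U)e^{h^\top\Delta-h^\top\Gamma h/2}\big].$$
So $\mathbb E[e^{h^\top\Delta}|U]=e^{h^\top\Gamma h/2}$ for every $h$, which identifies the limit. ∎

## 4 Efficient Estimators

### 4.1 Joint estimation

For a preliminary estimator we use exponential instruments, as in [Bie82]. Put
$$\mathcal D_n(\xi)^2=\sum_{|r|\le R}2^{-|r|}\int_{\mathbb R}\Big|n^{-3}\sum_{z\in\Lambda'}e^{\mathrm iaY_{z^-}}Z_{z,r}(\xi)\Big|^2e^{-a^2}da .$$
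Let $\tilde\xi_n$ minimize $\mathcal D_n$ over $\Theta\cap n^{-3/2}\mathbb Z^{1+d}$. Following Le Cam's one-step construction, define
$$\hat\xi_n=\tilde\xi_n+n^{-3/2}\,\Gamma_n(\tilde\xi_n)^{-1}\Delta_n(\tilde\xi_n),$$
with $\hat\xi_n=\tilde\xi_n$ if the matrix is singular. This estimator uses neither $b$ nor $U_0$.

**Theorem 4.1.** *Under (A1)–(A3),*
$$n^{3/2}(\hat\xi_n-\xi_0)=\Gamma_n^{-1}\Delta_n+o_{\mathbb P}(1).$$
*For $\xi_n$ as in Theorem 2.3, $n^{3/2}(\hat\xi_n-\xi_n)\to\Gamma^{-1/2}\mathcal Z$ in law under $\mathbb P^n_{\xi_n}$. In particular, $\hat\xi_n$ attains equality in (2.5) whenever $\varpi$ is also continuous.*

The proof uses the following lemma, which will also supply the tests needed in Section 5.

**Lemma 4.2.** *(a) For every compact $K\subset I$ and every $p$, uniformly in $\xi\in\Theta$ and $x>0$,*
$$\mathbb P^n_\xi\big(Y\in K^\Lambda,\ n^{3/2}\mathcal D_n(\xi)\ge x\big)\lesssim x^{-p}+n^{-p}.$$

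*(b) Under $\xi_0$ there are random constants $0<c_1<c_2<\infty$ such that a.s., for all large $n$ and all $\xi\in\Theta$,*
$$c_1|\xi-\xi_0|-\mathcal D_n(\xi_0)\le\mathcal D_n(\xi)\le c_2|\xi-\xi_0|+\mathcal D_n(\xi_0).$$

*Proof.* In the bounded case, Proposition 3.1(a) and Minkowski's inequality bound all moments of $n^{3/2}\mathcal D_n(\xi)$. Lemma A.3(a) then gives (a).

For (b), note that $\mathcal D_n(\xi)$ is the distance, in a weighted $L^2$ space of functions of $(r,a)$, between a point that does not depend on $\xi$ and
$$\Psi_n(\xi)=\mathbf 1_{|r|\le R}\;c_\theta(r)\,n^{-3}\sum_{z\in\Lambda'}e^{\mathrm iaY_{z^-}}\sigma_\vartheta^2(Y_z).$$
Since $U$ is uniformly continuous, $\Psi_n$ converges a.s. in $C^1(\Theta)$ to $\Psi(\xi)=c_\theta(r)\iint e^{\mathrm iaU}\sigma^2_\vartheta(U)\,dx\,dt$.

If $\Psi(\xi)=\Psi(\xi_0)$, uniqueness of Fourier transforms gives $S_\xi=S_{\xi_0}$ on the range of $U$. Hence $\xi=\xi_0$, by Lemma 2.2 and (A3). In the same way, the derivative of $\Psi$ at $\xi_0$ is injective. By compactness, $\|\Psi(\xi)-\Psi(\xi_0)\|\asymp|\xi-\xi_0|$. Since $\Theta$ is convex, the same holds for $\Psi_n$ when $n$ is large. ∎

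*Proof of Theorem 4.1.* By Lemma 4.2, $n^{3/2}(\tilde\xi_n-\xi_0)$ is tight. So, with probability close to one, $\tilde\xi_n$ is one of a bounded number of deterministic points. Lemma 3.2(b) holds in probability in the general model, by Lemma A.3(a). Applying it to each of these points gives
$$\Delta_n(\tilde\xi_n)=\Delta_n-\Gamma_n\,n^{3/2}(\tilde\xi_n-\xi_0)+o_{\mathbb P}(1).$$
Since $\Gamma_n(\tilde\xi_n)\to\Gamma$ in probability, the expansion follows. The remaining claims follow from Theorem 2.3 and Le Cam's third lemma. ∎

### 4.2 Estimating the diffusivity when $\sigma$ is unknown

Put $\rho_\theta(r)=c_\theta(r)/c_\theta(0)$ and
$$s_\theta=\partial_\theta\log F_\theta-\langle\partial_\theta\log F_\theta\rangle,\qquad\mathcal V(\theta)=\tfrac12\langle s_\theta^2\rangle>0,\qquad\alpha_r(\theta)=c_\theta(0)\Big\langle\frac{s_\theta\cos(r\cdot\lambda)}{2F_\theta}\Big\rangle .$$
Let $A_z$ be the average of $\zeta^2_{z^-+(0,m)}$ over $1\le m\le\sqrt n$. Define
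$$X_z=\frac1{\max(A_z,1/\log n)},\qquad\hat\rho(r)=\frac{\sum_{z\in\Lambda'}X_zC_{z,r}}{\sum_{z\in\Lambda'}X_z\zeta_z^2}.$$
Let $\bar\theta_n$ minimize $\sum_{|r|\le R}2^{-|r|}(\hat\rho(r)-\rho_\theta(r))^2$ over $[\theta_-,\theta_+]$, and set
$$\check\theta_n=\bar\theta_n+\mathcal V(\bar\theta_n)^{-1}\sum_{|r|\le R}\alpha_r(\bar\theta_n)\big(\hat\rho(r)-\rho_{\bar\theta_n}(r)\big).$$
This estimator involves none of $\sigma$, $b$ and $U_0$.

**Theorem 4.3.** *For any $\sigma$, $b$, $U_0$ satisfying (A1) and (A2),*
$$n^{3/2}(\check\theta_n-\theta_0)\to\mathcal N\Big(0,\frac1{T\,\mathcal V(\theta_0)}\Big)\quad\text{in law.}$$

**Remark 4.4.** In the submodel $\sigma_\vartheta=e^\vartheta\sigma$, formula (2.2) gives $(\Gamma^{-1})_{11}=1/(T\mathcal V(\theta_0))$. So, whenever this submodel satisfies (A2), the bound (2.5) shows that the variance above is optimal even if $\sigma$ is known up to a constant factor.

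*Proof of Theorem 4.3.* Consider first the bounded case, and put $X_z^0=1/(c_{\theta_0}(0)\sigma^2(Y_{z^-}))$. The average of $\delta(k_{z'}^\flat)^2$ over $\lfloor\sqrt n\rfloor$ distinct sites has variance at most $Cn^{-1/2}\|k^\flat\|_\square^2$. By (3.5) and hypercontractivity, $\|A_z-1/X_z^0\|_p\lesssim n^{-1/16}$. Hence $\|X_z-X_z^0\|_p\lesssim n^{-1/17}$.

Proposition 3.1(a) now gives $n^{-3}\sum X_z\zeta_z^2\to T$ in probability, and therefore
$$n^{3/2}\big(\hat\rho(r)-\rho_{\theta_0}(r)\big)=\frac{\mathcal T_n(X,r)-\rho_{\theta_0}(r)\mathcal T_n(X,0)}{T+o_{\mathbb P}(1)}. \tag{4.1}$$
The denominator does not depend on $r$, and the numerator has $L^2$ norm at most $C(1+|r|)$. By Lemma 2.2, $\theta\mapsto\rho_\theta$ is injective with nonvanishing derivative. As in Lemma 4.2, it follows that $\bar\theta_n-\theta_0=O_{\mathbb P}(n^{-3/2})$.

By Parseval's identity, uniformly in $\theta$,
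$$\sum_{|r|\le R}\alpha_r(\theta)\rho_\theta(r)\to0,\qquad\sum_{|r|\le R}\alpha_r(\theta)\partial_\theta\rho_\theta(r)\to\mathcal V(\theta).$$
Taylor's formula, (4.1) and Proposition 3.1(a) then give
$$n^{3/2}(\check\theta_n-\theta_0)=\frac1{T\mathcal V(\theta_0)}\sum_{|r|\le R}\alpha_r(\theta_0)\,\mathcal T_n(X^0,r)+o_{\mathbb P}(1).$$
The sum equals $h^\top\Delta_n$ for the submodel $e^\vartheta\sigma$, with $h=(1,-\frac12\langle\partial_\theta\log F_{\theta_0}\rangle)$. Moreover, $h^\top\Gamma h=T\mathcal V(\theta_0)$. By Theorem 2.3(a), the claim holds jointly with $U$, and the limit is independent of $U$. The general case then follows from Lemma A.3(b). ∎

## 5 Bayesian Estimators

Let $\varrho$ be a prior probability density on $\Theta$. The posterior is the conditional law of $\xi$ given $Y$ under $\varrho(\xi)\,d\xi\,\mathbb P^n_\xi(dy)$; any version may be used. Let $\pi_n$ be the posterior law of $n^{3/2}(\xi-\hat\xi_n)$.

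**Theorem 5.1 (Bernstein–von Mises).** *Assume (A1)–(A3), and let $\varrho$ be positive and continuous at $\xi_0$. For every $m\ge0$,*
$$\int(1+|h|^m)\,\big|\pi_n-\mathcal N(0,\Gamma_n^{-1})\big|(dh)\to0\quad\text{in }\mathbb P^n_{\xi_0}\text{-probability.}$$

**Remark 5.2.** Taking $m=1$ shows that the posterior mean equals $\hat\xi_n+o_{\mathbb P}(n^{-3/2})$, so it is efficient. Taking $m=0$ and using Theorem 4.1 shows that equal-tailed credible intervals for each coordinate of $\xi$ have asymptotically exact frequentist coverage.

*Proof of Theorem 5.1. Step 1: a good event.* For a compact $K\subset I$ and $A>1$, let $\Omega_n$ be the set of data for which

- $Y\in K^\Lambda$ and $|\Delta_n|<A$;
- the eigenvalues of $\Gamma_n$ lie in $[1/A,A]$;
- $n^{3/2}\mathcal D_n(\xi)\ge n^{3/2}|\xi-\xi_0|/A-A$ for all $\xi\in\Theta$.

By Theorem 2.3 and Lemma 4.2, we can make $\liminf_n\mathbb P^n_{\xi_0}(\Omega_n)$ as close to one as we wish. Write $\xi^h=\xi_0+n^{-3/2}h$. Since $|h|\lesssim n^{3/2}$ when $\xi^h\in\Theta$, Lemma 4.2(a) gives, for every $p$,
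$$\mathbb P^n_{\xi^h}(\Omega_n)\lesssim|h|^{-p},\qquad|h|\ge2A^2. \tag{5.1}$$

*Step 2: joint laws.* Extend $\varrho$ by zero, and define
$$\mathbb J_n=\mathbf 1_{\Omega_n}\varrho(\xi^h)\,\mathbb P^n_{\xi^h}(dy)\,dh,\qquad\mathbb J_n'=\mathbf 1_{\Omega_n}\varrho(\xi_0)\,e^{h^\top\Delta_n-h^\top\Gamma_nh/2}\,\mathbb P^n_{\xi_0}(dy)\,dh .$$
We claim that $\|(1+|h|^m)(\mathbb J_n-\mathbb J_n')\|_{TV}\to0$. On bounded sets of $h$ this follows from (2.4). The tails of $\mathbb J'_n$ are uniformly Gaussian. The tails of $\mathbb J_n$ are controlled by (5.1) as long as $\xi^h$ stays in a neighborhood of $\xi_0$ on which $\varrho$ is bounded. The remaining region contributes at most $Cn^{3(1+d+m-p)/2}$, which tends to zero for large $p$.

*Step 3: disintegration.* Let $\mathbb M_n$ and $\mathbb M_n'$ be the marginals in $y$. Then $\mathbb J_n=\pi_n^y(dh)\mathbb M_n(dy)$, where $\pi_n^y$ is the posterior law of $h$. Likewise $\mathbb J'_n=\mathcal N^y(dh)\mathbb M'_n(dy)$, where $\mathcal N^y=\mathcal N(\Gamma_n^{-1}\Delta_n,\Gamma_n^{-1})$. We have
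$$(\pi_n^y-\mathcal N^y)\mathbb M_n=\mathbb J_n-\mathbb J_n'+\mathcal N^y(\mathbb M_n'-\mathbb M_n).$$
The moments of $\mathcal N^y$ are bounded on $\Omega_n$. So, by Step 2, $\int(1+|h|^m)|\pi^y_n-\mathcal N^y|(dh)$ tends to zero in $\mathbb M_n$-measure, and hence in $\mathbb M'_n$-measure. Since $\mathbb M_n'\ge c\,\mathbf 1_{\Omega_n}\mathbb P^n_{\xi_0}$, it tends to zero in probability. Recentering at $\hat\xi_n$ by Theorem 4.1 completes the proof. ∎

## Appendix A. Auxiliary Results

The first two lemmas concern the bounded case. In the first, $\sigma$, a kernel $\kappa$ and an adapted field $f$ may depend smoothly on a parameter in a compact convex set. We write $X=O^\sharp(a)$ if $X$ and each of its derivatives in this parameter are $O(a)$. The equations may be started at any time.

**Lemma A.1.** *(a) If $\kappa=O^\sharp(\bar G)$ and $f=O^\sharp(1)$, then the solution of $u=f+\varepsilon\kappa\star\sigma(u)$ is $O^\sharp(1)$.*

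*(b) Let $c>0$ be small, and let $(\bar\kappa,\phi)$ be one of the pairs*
$$(\bar G,\,1),\qquad\big(\bar G,\,\bar G(\cdot-w_0)\big),\qquad\big(e^{-t}\bar G,\,e^{-c\,d(\cdot,z)}\big).$$
*If $u=O^\sharp(1)$ is adapted, $\kappa=O^\sharp(\bar\kappa)$ and $f=O^\sharp(\phi)$, then $v=f+\varepsilon\kappa\star(\sigma'(u)v)$ has a unique solution with $\|v\|_2\lesssim\phi$, and $v=O^\sharp(\phi)$.*

*Proof.* For each pair and every $a\ge1$,
$$\varepsilon^2\int\bar\kappa^2(w-w')\,e^{-a(t-t')/n^2}\phi^2(w')\,dw'\lesssim a^{-1/4}\phi^2(w). \tag{A.1}$$
To check this, use $e^{-x}\le x^{-1/4}$ and $t\le Tn^2$. Note also that $\bar G^2$ is comparable to $t^{-1/2}$ times a periodic heat kernel. For the first two pairs, the semigroup property then bounds the left side by $Ca^{-1/4}n^{-1/2}t^{1/4}\phi^2(w)$. For the third pair, $t^{-1/4}\bar\kappa^2e^{2c(t+|x|)}$ is integrable.

For adapted $g$, the derivative $D^m(\kappa\star g)$ consists of $\kappa\star D^mg$ and $m$ terms of the form $\kappa(w-w_j)D^{m-1}g(w_j)$. By the inequalities of Burkholder and Minkowski,
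$$\|D^m(\kappa\star g)\|_p^2\lesssim\kappa^2*\big(\|D^mg\|_p^2+\|D^{m-1}g\|_p^2\big).$$

Fix a mixed Malliavin and parameter derivative. Let $A_j(w)$ be its squared $L^p$ norm for the $j$th Picard iterate. Suppose that all derivatives of lower order satisfy the claimed bound, uniformly in $j$ and for all $p$. The chain rule and Hölder's inequality give
$$A_{j+1}\le C\phi^2+C\varepsilon^2\,\bar\kappa^2*(A_j+\phi^2),$$
with $\phi=1$ in case (a). By (A.1), this recursion is contractive in the norm $\sup_w e^{-at/n^2}A(w)/\phi^2(w)$ when $a$ is large. Hence $\sup_jA_j\lesssim\phi^2$, which closes the induction.

The same contraction gives uniqueness and the convergence of the iterates in $L^p$. The bounds pass to the limit by [Nua06, Lemma 1.5.3], and by interpolation for the parameter derivatives. ∎

Part (a) applies to $u$, with parameter $\xi$. The first bound in (2.8) follows from (2.6) and the standard estimate $\|G(w-\cdot)-G(w'-\cdot)\|_{L^2}^2\lesssim|w-w'|_*^{1/2}$. The second follows from part (b), because $D_{w'}u=\varepsilon\sigma(u(w'))\Upsilon$, where
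$$\Upsilon=G(\cdot-w')+\varepsilon\,G\star(\sigma'(u)\Upsilon). \tag{A.2}$$

The next lemma shows that conditional expectations are much smoother than the solution itself. Recall $V_z(w_1)$ from the proof of Proposition 3.1.

**Lemma A.2.** *Let $z=(i,j)$, $w'=(s,x')$ and $\mathsf t=i-s>0$. For every $p$,*
$$\big\|\mathbb E[V_z(w_1)|\mathcal F_s]\big\|_p\lesssim\frac{|w_1|_*}{\mathsf t}.$$
*If $\mathsf t\ge2|w_1|_*$, then also*
$$\big\|\mathbb E[D_{w'}V_z(w_1)|\mathcal F_s]\big\|_p\lesssim\varepsilon\,\frac{|w_1|_*}{\mathsf t}\,\bar G(z-w').$$

*Proof.* Since $\sigma$ is bounded, we may assume $\mathsf t\ge2|w_1|_*$ in both claims. For $(a,v)\in[\frac12,1]\times[-1,1]$, compose $u$ and $\Upsilon$ with the map
$$(s+t,x)\mapsto\big(s+at,\ x+vt/\sqrt{\mathsf t}\big),\qquad0\le t\le\mathsf t .$$
The new fields solve the mild equation started from $u(s,\cdot)$, and equation (A.2), with $\sigma$ replaced by $\sqrt a\,\sigma$ and $G$ replaced by
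$$\kappa(t,x)=G\big(at,\ x+vt/\sqrt{\mathsf t}\big).$$
They are driven by a white noise that is independent of $\mathcal F_s$. When computing conditional expectations, we may therefore drive them by $W$ itself, for all $(a,v)$ at once.

The spatial shift is at most $\sqrt t$, so $\kappa=O^\sharp(\bar G)$ with respect to $(a,v)$. By Lemma A.1, the functions
$$\mathbb E\big[\sigma^2(u(s+a\mathsf t,j+v\sqrt{\mathsf t}))\,\big|\,\mathcal F_s\big],\qquad\mathbb E\big[D_{w'}\sigma^2(u(s+a\mathsf t,j+v\sqrt{\mathsf t}))\,\big|\,\mathcal F_s\big]$$
are smooth in $(a,v)$, with values in $L^p$. Their derivatives are bounded by $C$ and by $C\varepsilon\bar G(z-w')$, respectively. Expand them at $(1,0)$ and evaluate at $(1-\tau/\mathsf t,\pm y/\sqrt{\mathsf t})$. The terms linear in $y$ cancel in the average, and the rest is of order $(\tau+y^2)/\mathsf t$. ∎

Finally, we reduce the general model to the bounded case. Let $K\subset I$ be a compact interval containing the range of $U_0$. Let $K'\subset I$ be a compact interval containing $K$ in its interior. Modify $\sigma$ outside $K'$ so that it falls in the bounded case, and modify $b$ outside $K'$ so that it is bounded and Lipschitz. Call the results $\sigma^\circ$ and $b^\circ$.

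Let $U^\circ_\xi$ solve (2.1) with coefficient $\sigma^\circ$ and zero drift, and let $\mathbb P^{\circ,n}_\xi$ be the law of its data. Let $\bar Y\in C([0,T]\times\mathbb T)$ be the bilinear interpolation of the data, taken constant in time outside $[n^{-2},Nn^{-2}]$.

**Lemma A.3.** *(a) For every $p$, uniformly in $\xi$ and in Borel sets $B\subset K^\Lambda$,*
$$\mathbb P^n_\xi(B)\lesssim\mathbb P^{\circ,n}_\xi(B)^{1/2}+n^{-p}.$$

*(b) For every $\gamma>0$ there are $K$ and a bounded continuous functional $\Phi\ge0$, vanishing on paths that leave $K'$, with the following property. For $\Phi_n=\Phi(\bar Y)$ and every sequence $\xi_n\to\xi_0$,*
$$\limsup_n\|\mathbb P^n_{\xi_n}-\Phi_n\mathbb P^{\circ,n}_{\xi_n}\|_{TV}\le2\gamma .$$

*(c) If $\xi_n\to\xi_0$, the law of $\bar Y$ under $\mathbb P^n_{\xi_n}$ converges to the law of $U$ under $\xi_0$.*

*Proof.* Let $\mathcal E_\xi$ be the stochastic exponential of $\iint(b^\circ/\sigma^\circ)(U_\xi^\circ)\,dW$. Its moments are bounded uniformly in $\xi$. By Girsanov's theorem and local uniqueness, $U$ has the law of $U_\xi^\circ$ under $\mathcal E_\xi\,d\mathbb P$, up to the first exit from the interior of $K'$.

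Suppose that this exit occurs by time $N/n^2$ although $Y\in K^\Lambda$. Then the field changes by at least $\operatorname{dist}(K,\partial K')$ within one grid cell, before the exit. By (2.8) and Kolmogorov's criterion, this has probability $O(n^{-p})$ for $U^\circ_\xi$, for every $p$. The Cauchy–Schwarz inequality gives (a).

For (b), choose $K$ so that $U$ stays in $K$ with probability greater than $1-\gamma$ under $\xi_0$. Let $\Phi^0$ be a continuous $[0,1]$-valued functional that equals $1$ on $K$-valued paths and vanishes on paths leaving the interior of $K'$. Then, for bounded $f$,
$$\mathbb E_\xi[\Phi^0(U)f(Y)]=\mathbb E\big[\mathcal E_\xi\,\Phi^0(U_\xi^\circ)f(Y_\xi^\circ)\big]. \tag{A.3}$$
By Lemma A.1 and Kolmogorov's criterion, $U^\circ_{\xi_n}$ and its interpolation converge to $U^\circ_{\xi_0}$ uniformly, in probability. Hence $\mathcal E_{\xi_n}\Phi^0(U^\circ_{\xi_n})$ converges in $L^1$ to $\mathcal E_{\xi_0}\Phi^0(U^\circ_{\xi_0})$, whose mean exceeds $1-\gamma$.

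Since $\sigma^\circ>0$, the noise can be recovered from $U^\circ_{\xi_0}$ through the weak form of the equation. Thus $\mathcal E_{\xi_0}$ is within $\gamma$, in $L^1$, of $\Phi^1(U^\circ_{\xi_0})$ for some bounded continuous $\Phi^1\ge0$. Taking $\Phi=\Phi^0\Phi^1$ proves (b). Part (c) follows from (A.3) by letting $n\to\infty$ and then $\gamma\to0$. ∎
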